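# Representation growth of nilpotent groups: uniformity in the dimension of the derived group

Claude

*Autonomous unpublished manuscript*

**Abstract.** Dung and Voll continued the representation zeta function of a finitely generated nilpotent group past its abscissa of convergence $a$, by an unspecified amount depending on the group. We continue it to $\operatorname{Re}s>(1-1/Q)a$, where $Q$ depends only on the Hirsch length $d$ of the derived subgroup. All poles in this half-plane are rational, and their number, orders and numerators are bounded in terms of $d$. We deduce an asymptotic expansion with a uniform power saving. We also describe $a$ and the order of the pole at $a$ geometrically, and correct the published claim that this order is invariant under base extension.

## 1. Introduction

Let $\Gamma$ be a finitely generated nilpotent group. Let $\tilde r_n(\Gamma)$ count its $n$-dimensional irreducible complex representations up to twisting by one-dimensional ones, and put $\zeta_\Gamma(s)=\sum_n\tilde r_n(\Gamma)n^{-s}$.

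### Previous results

The best general result known to me is due to Dung and Voll [DV, Theorem A], who built on [dSG] and [SV]. Let $\mathbf G$ be the unipotent group scheme of a nilpotent Lie lattice over the integers of a number field $K$. They find rational $a,\delta>0$, depending on $\mathbf G$, such that for every finite extension $L/K$:

- $\zeta_{\mathbf G(\mathcal O_L)}$ has abscissa of convergence $a$;
- it continues meromorphically to $\operatorname{Re}s>a-\delta$, and $a$ is its only pole on the line $\operatorname{Re}s=a$;
- $\sum_{n\le x}\tilde r_n\sim c\,x^a(\log x)^{\beta-1}$, where $\beta$ is the order of that pole.

They give no error term and no bound for $\delta$ or $\beta$ that is uniform in $\mathbf G$. They ask whether the half-plane contains other poles [DV, Remark 1.2], and for a structural description of $a,\beta,\delta$ [DV, §1.3.1]. Their theorem also asserts that $\beta$ is independent of $L$. This is false (Example 6.1).

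Rationality of $a$ was also proved in [HMR], and bivariate analogues of [DV] appear in [Li]. Snocken [Sn, Theorem 4.22] showed that every positive rational number occurs as $a$.

### New results

Let $\mathfrak g$ be a non-abelian nilpotent Lie algebra over a number field $K$, and let $L/K$ be finite. A finitely generated nilpotent group has **type $(\mathfrak g,L)$** if its rational Mal'cev Lie algebra is $\mathfrak g\otimes_KL$, viewed over $\mathbb Q$. This includes the groups $\mathbf G(\mathcal O_L)$ and all finitely generated nilpotent groups commensurable with them.

Write $\mathrm{Gal}_L=\mathrm{Gal}(\overline{\mathbb Q}/L)$. For an element $\alpha$ of a finite $\mathrm{Gal}_K$-set, let $L_\alpha$ be the fixed field of its stabiliser in $\mathrm{Gal}_L$.

**Theorem 1.** *For every $d\ge1$ there is an even integer $Q=Q_d\geq 2$ with the following property. For every $K$ and $\mathfrak g$ with $\dim_K[\mathfrak g,\mathfrak g]=d$, there are a nonempty finite $\mathrm{Gal}_K$-set $\mathcal P$ and positive integers $k_\alpha,l_\alpha$ $(\alpha\in\mathcal P)$, constant on orbits, with*
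$$|\mathcal P|\le Q^{dQ},\qquad k_\alpha\le Q/2 .$$
*Put $a=\max k_\alpha/l_\alpha$. For every finite $L/K$ and every $\Gamma$ of type $(\mathfrak g,L)$, the following hold.*

*(a) We have*
$$\zeta_\Gamma(s)=E_\Gamma(s)\prod_{\alpha\in\mathcal P/\mathrm{Gal}_L}\zeta_{L_\alpha}(l_\alpha s-k_\alpha+1),$$
*where the Dirichlet series $E_\Gamma$ converges absolutely for $\operatorname{Re}s>(1-1/Q)a$ and is positive at the real points of this half-plane.*

*(b) The abscissa of convergence of $\zeta_\Gamma$ is $a$. The function continues meromorphically to $\operatorname{Re}s>(1-1/Q)a$, and its poles there are among the numbers $k_\alpha/l_\alpha$.*

*(c) The order $b_L$ of the pole at $a$ is the number of $\mathrm{Gal}_L$-orbits on $\{\alpha\in\mathcal P: k_\alpha/l_\alpha=a\}$.*

*(d) There are polynomials $P_\rho$, indexed by the poles $\rho$ in (b), such that*
$$\sum_{n\le x}\tilde r_n(\Gamma)=\sum_\rho x^\rho P_\rho(\log x)+O_\Gamma\big(x^{(1-\kappa)a}\big),\qquad \kappa=\frac1{3Q\,|\mathcal P|\,[L:\mathbb Q]} .$$
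*The polynomial $P_a$ has degree $b_L-1$ and positive leading coefficient.*

The proof uses only published results. An estimate from Jiao's recent preprint [Ji] makes the constant explicit.

**Addendum.** *By [Ji, Theorem B], one may take $Q_d=2^{4^{d^2}}$.*

The constant does not depend on $\dim\mathfrak g$, on the nilpotency class, or on $K$. It must grow at least exponentially with $d$ (Example 6.2). Taking $K=L=\mathbb Q$ gives the following contrast with Snocken's result.

**Corollary.** *Among all finitely generated nilpotent groups whose derived subgroup has a given Hirsch length $d\ge1$, the abscissae of convergence have bounded numerators, and hence accumulate only at $0$. The orders of the leading poles are bounded as well.*

Next we describe $a$ and $b_L$. Put $V=[\mathfrak g,\mathfrak g]^*$. For $y\in V$, let $R(y)$ be the matrix of the form $y([\,\cdot\,,\cdot\,])$ on $\mathfrak g\times\mathfrak g$. Let $S(y)$ be the matrix of its restriction to $\mathfrak g\times[\mathfrak g,\mathfrak g]$. For $i\ge1$ and $j\ge0$, let $Z_{i,j}$ be the variety of finitely supported sequences $(y_1,y_2,\dots)$ in $V$ whose block Hankel matrices satisfy
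$$\operatorname{rk}\big(R(y_{u+v-1})\big)_{u,v\ge1}=2i,\qquad \operatorname{rk}\big(S(y_{u+v-1})\big)_{u,v\ge1}=j .$$
It is finite-dimensional by §2.3.

**Theorem 2.** *(a) We have*
$$a=\max_{Z_{i,j}\neq\emptyset}\frac{1+\dim Z_{i,j}-j}{i}.$$
*The order $b_L$ is the total number of $L$-irreducible components of dimension $ai+j-1$ of the varieties $Z_{i,j}$.*

*(b) Let $X$ be a model for $R$ and $S$ in the sense of §2.1. Let $2\mathcal L$ and $\mathcal M$ be the polar divisors of general linear combinations of the minors of $R$ and of $S$. Then $a$ is the least $s$ such that $K_X+\mathcal M+s\mathcal L$ lies in the effective cone. The order $b_L$ is the codimension of the smallest face of the effective cone of $X_L$ containing $K_X+\mathcal M+a\mathcal L$.*

Thus $a$ and $b_L$ are invariants of Batyrev–Manin type.

### Method

We view $\zeta_\Gamma$ as a height integral on an equivariant compactification of the vector group $V$. The local computation and the comparison with Dedekind zeta functions then follow Denef [De] and Chambert-Loir–Tschinkel [CLT].

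The main new step is the uniformity in §3. Using jets, in the spirit of Mustață [Mu], we show that a matrix of linear forms of large normalised rank can be restricted to a hyperplane at small cost. When the normalised rank is bounded, we apply Birkar's theorem on log canonical thresholds [Bi].

## 2. Matrices of linear forms

### 2.1. Models

Let $M$ be an $m\times n$ matrix over a discretely valued field with valuation ring $\mathfrak o$. Put
$$\lambda(M)=\operatorname{length}_{\mathfrak o}\big((M\mathfrak o^n+\mathfrak o^m)/\mathfrak o^m\big).$$
By the elementary divisor theorem, $\lambda(M)$ is the largest pole order of a minor of $M$. Minors always include the empty minor $1$. The function $\lambda$ is additive on block direct sums, even on alternating matrices, and unchanged by adding an integral matrix. Moreover,
$$\lambda(xM+x'M')\le\lambda(M)+\lambda(M')\qquad(x,x'\in\mathfrak o).\tag{2.1}$$

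Let $V$ be a $K$-vector space of dimension $d$. A *linear matrix* on $V$ is a linear map $A$ from $V$ to a space of matrices. A *model* for finitely many linear matrices is a smooth projective $K$-variety $X$, containing $V$ as a dense open subset, such that:

1. the action of translations and dilations on $V$ extends to $X$;
2. $X\setminus V$ is a normal crossings divisor whose $K$-irreducible components are smooth;
3. the minors of each given matrix define a morphism from $X$ to a projective space.

Models exist. The span of the minors of $A$ is stable under dilations, and under translations by Laplace expansion. Take the closure of $V$ in the product of $\mathbb P^d$ and the corresponding projective spaces. Then apply functorial resolution and principalisation [Ko, Chapter 3].

Let $D_\alpha$ $(\alpha\in\mathcal A)$ be the geometric components of $X\setminus V$. By condition 2, distinct conjugate components are disjoint. Let $n_\alpha+1$ be the pole order along $D_\alpha$ of the invariant volume form $dy$. Then $n_\alpha\ge1$ by [HT, Theorem 2.7].

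Let $\lambda_\alpha(A)$ be the largest pole order along $D_\alpha$ of a minor of $A$. By condition 3, the minors generate $\mathcal O_X(\sum\lambda_\alpha(A)D_\alpha)$. If $A$ is injective, then $\lambda_\alpha(A)\ge1$, because some coordinate of $V$ has a pole along $D_\alpha$.

### 2.2. Local integrals

For $I\subseteq\mathcal A$, let $D_I^\circ$ be the set of points that lie on $D_\alpha$ exactly for $\alpha\in I$. It is empty or of pure dimension $d-|I|$. For $\nu\in\mathbb N_0^{\mathcal A}$, write $\nu\cdot n=\sum\nu_\alpha n_\alpha$, and define $\nu\cdot\lambda(A)$ likewise.

Below, $F$ is a non-archimedean local field with valuation ring $\mathfrak o$ and residue field $\mathbb F_q$. We give $V(\mathfrak o)$ measure $1$.

**Lemma 2.1.** *Let $X$ be a model for $A_1,A_2$, with $A_1$ injective.*

*(a) There is $N_0\geq1$ such that, whenever $\mathfrak o$ is an $\mathcal O_K[1/N_0]$-algebra,*
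$$\int_{V(F)}T_1^{\lambda(A_1(y))}T_2^{\lambda(A_2(y))}\,dy=\sum_{\nu\in\mathbb N_0^{\mathcal A}}c_\nu\, q^{\nu\cdot n}\,T_1^{\nu\cdot\lambda(A_1)}T_2^{\nu\cdot\lambda(A_2)}\tag{2.2}$$
*as formal power series. Here $c_\nu=q^{-d}(q-1)^{|I|}\#D_I^\circ(\mathbb F_q)$ with $I=\operatorname{supp}\nu$. We have $c_0=1$ and $c_\nu=O(1)$. If $\nu$ is the unit vector at $\alpha$, then $c_\nu=1+O(q^{-1/2})$ when Frobenius fixes $\alpha$, and $c_\nu=0$ otherwise.*

*(b) For every $F\supset K$, the integral converges at $T_i=q^{-s_i}$, with $s_i$ real, provided that $s_1\lambda_\alpha(A_1)+s_2\lambda_\alpha(A_2)>n_\alpha$ for all $\alpha$.*

*Proof.* (a) Spread out over $\mathcal O_K[1/N_0]$ so that $X$ is smooth and projective and its boundary has relative normal crossings with smooth components. Enlarge $N_0$ so that the descriptions of the minors and of $dy$ persist. We may also assume that the $D_\alpha$ are defined over a field unramified outside $N_0$ and have geometrically irreducible reductions.

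Up to a null set, $V(F)=X(\mathfrak o)$. Consider the residue disc of a point of $D^\circ_I(\mathbb F_q)$. Frobenius fixes each $\alpha\in I$, since conjugate components are disjoint. So the disc has coordinates $u$, each ranging over the maximal ideal, which include local equations $u_\alpha$ of these components. On the disc,
$$\lambda(A_i(y))=\sum_{\alpha\in I}\lambda_\alpha(A_i)\operatorname{ord}u_\alpha,\qquad |dy|=\prod_{\alpha\in I}|u_\alpha|^{-n_\alpha-1}|du| .$$
The set where $\operatorname{ord}u_\alpha=\nu_\alpha$ for all $\alpha\in I$ therefore has $dy$-measure $q^{-d}(q-1)^{|I|}q^{\nu\cdot n}$. This proves (2.2). The estimates follow from the Lang–Weil bound.

(b) Cover the compact manifold $X(F)$ by finitely many charts of the same kind. On each, the integrand is bounded by a constant times $\prod|u_\alpha|^{w_\alpha-1}|du|$, with all $w_\alpha>0$. ∎

### 2.3. Jets

Identify $V((t))/V[[t]]$ with the space of finite sums $y=\sum_{i\ge1}y_it^{-i}$. By definition, $\lambda(A(y))$ is the rank of the block Hankel matrix $(A(y_{u+v-1}))_{u,v\geq1}$.

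If $A$ is injective, $\lambda(A(y))$ is at least the pole order of $y$. Hence
$$Y_j(A)=\{y:\lambda(A(y))\le j\}$$
is a closed cone in $V^j$.

**Lemma 2.2.** *Let $X$ be a model for an injective $A$.*

*(a) $\dim Y_j(A)=\max\{\nu\cdot n:\ \nu\cdot\lambda(A)\le j,\ D^\circ_{\operatorname{supp}\nu}\ne\emptyset\}$.*

*(b) If $\dim Y_j(A)\le h$, then $Y_j(A)$ has at least $\#\{\alpha:n_\alpha=h,\ \lambda_\alpha(A)\le j\}$ geometric components of dimension $h$.*

*Proof.* Apply (2.2) with $F=\mathbb F_q((t))$. This gives
$$\#Y_j(A)(\mathbb F_q)=\sum_{\nu\cdot\lambda(A)\le j}c_\nu q^{\nu\cdot n},$$
a finite sum of nonnegative terms. Fix a prime at which reduction preserves the geometric components, and their dimensions, of $Y_j(A)$ and of all $D_I^\circ$. Let $\mathbb F_q$ run through the extensions of its residue field over which all these components are defined.

By Lang–Weil, $c_\nu$ tends to the number of components of $D^\circ_{\operatorname{supp}\nu}$. Both claims follow on applying Lang–Weil to the left side. ∎

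## 3. The uniform estimates

In this section $A$ is an injective linear matrix on a $d$-dimensional space $V$ over $\overline{\mathbb Q}$, and $\theta\in\mathbb Q_{>0}$. Let $r$ be the maximal rank of $A(v)$ for $v\in V$. Call $(A,\theta)$ *admissible* if
$$\dim Y_j(A)\le\theta j-\tfrac12\quad\text{whenever }Y_j(A)\ne\{0\}.$$
Admissibility passes to the restriction of $A$ to a subspace.

On a model for $A$, write $\lambda_\alpha=\lambda_\alpha(A)$ and
$$e_\alpha=\theta\lambda_\alpha-n_\alpha .$$
By Lemma 2.2(a), $(A,\theta)$ is admissible if and only if $e_\alpha\ge\frac12$ for all $\alpha$. For the "only if" direction, take $j=\lambda_\alpha$. In the same way, for $C\ge1$,
$$\dim Y_j(A)\le(1-1/C)\theta j\ \text{ for all }j\quad\Longleftrightarrow\quad\theta\lambda_\alpha\le Ce_\alpha\ \text{ for all }\alpha.\tag{3.1}$$
In particular, these conditions do not depend on the model.

**Proposition 3.1.** *For every $d\geq1$ there is an integer $C_d$ such that every admissible pair in dimension $d$ satisfies the equivalent conditions (3.1) with $C=C_d$.*

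We treat large and bounded values of $\theta r$ separately.

### 3.1. Large rank

**Lemma 3.2.** *There is a hyperplane $W\subset V$ such that, for all $j$,*
$$\dim Y_j(A)\le\dim Y_j(A|_W)+d^2j/r .$$

*Proof.* We first show that every $y=\sum y_it^{-i}$ satisfies
$$i\operatorname{rk}A(y_i)\le d\,\lambda(A(y))\qquad(i\ge1).\tag{3.2}$$
Consider the $\overline{\mathbb Q}[[t]]$-submodule of $V((t))$ generated by the elements $y(ct)$, $c\in\overline{\mathbb Q}^\times$. It is free of rank at most $d$. By Nakayama's lemma, it is generated by at most $d$ of these elements. By a Vandermonde argument, it contains $y_it^{-i}$. Since $\lambda(A(y(ct)))=\lambda(A(y))$, inequality (2.1) gives (3.2).

The vectors $v$ with $\operatorname{rk}A(v)<r/d$ do not span $V$, because otherwise every $A(v)$ would have rank less than $r$. Choose a nonzero linear form $\varphi$ vanishing on them, and let $W=\ker\varphi$.

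Suppose $y\in Y_j(A)$ and $\varphi(y_i)\ne0$. Then $\operatorname{rk}A(y_i)\ge r/d$, so $i\le d^2j/r$ by (3.2). Thus $Y_j(A|_W)$ is cut out of $Y_j(A)$ by at most $d^2j/r$ homogeneous linear equations. Every component of the cone $Y_j(A)$ contains $0$, so Krull's height theorem gives the claim. ∎

### 3.2. Bounded normalised rank

We extend scalars to $\mathbb C$. A pair is $\epsilon$-lc if all its log discrepancies are at least $\epsilon$. To check this for $\epsilon=\frac12$, it suffices that the crepant boundary on a log resolution has coefficients at most $\frac12$.

We use the following special case of [Bi, Theorem 1.8].

> **Birkar's theorem.** For every $N$ there is $\tau>0$ with the following property. If $\Delta\ge0$ is a $\mathbb Q$-divisor of degree at most $N+1$ on $\mathbb P^N$ and $(\mathbb P^N,\Delta)$ is $\frac12$-lc, then $(\mathbb P^N,\Delta+\tau H)$ is log canonical for every hyperplane $H$.

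**Lemma 3.3.** *For positive integers $d,T$ there is $\tau=\tau(d,T)>0$ such that every admissible pair with $\theta r\le T$ satisfies $\theta\lambda_\alpha\le(T/\tau)e_\alpha$ for all $\alpha$.*

*Proof.* Take a model $X$ for $A$ and for the row of coordinates of $V$. It has a morphism to $\mathbb P^d$. Let $\sum N_\alpha D_\alpha$ be the pullback of the hyperplane at infinity. The minors of $A$ have degree at most $r$, so $\theta\lambda_\alpha\le\theta rN_\alpha\le TN_\alpha$. It therefore suffices to prove
$$e_\alpha\ge\tau N_\alpha.\tag{3.3}$$

We realise the $e_\alpha$ as log discrepancies of an effective pair by adding variables. Put $N=d+T$. Give $\mathbb P^N$ coordinates $x_0,\dots,x_T,y_1,\dots,y_d$, and let $\Pi=\{x=0\}$.

The blow-up of $\Pi$ is a $\mathbb P^d$-bundle over $\mathbb P^T$. Over $U_i=\{x_i\ne0\}$ it is trivialised by the affine fibre coordinate $y/x_i$, and the transition maps are dilations. Since dilations act on $X$, the products $U_i\times X$ glue to a smooth variety $\mathcal X$ with a proper birational morphism to $\mathbb P^N$. Its exceptional divisors $\mathcal D_\alpha$ are locally $U_i\times D_\alpha$, and have simple normal crossings.

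Let $\Sigma$ be the linear system spanned by $x_0,\dots,x_T$. Let $\Sigma'$ be the system of degree $r$ spanned by the products $g(x)f(y)$, where $f$ is a $j\times j$ minor of $A$, $g$ is a form of degree $r-j$, and $0\le j\le r$. On $U_i\times X$ we read off three facts.

- The pullback of $\Sigma$ has fixed part $\sum N_\alpha\mathcal D_\alpha$ and base-point-free moving part.
- Since $g(x)f(y)=x_i^r\,g(x/x_i)f(y/x_i)$, the pullback of $\Sigma'$ has fixed part $\sum(rN_\alpha-\lambda_\alpha)\mathcal D_\alpha$ and base-point-free moving part.
- The standard volume form on $\{x_i\ne0\}\subset\mathbb P^N$ has a pole of order $N+1$ along $x_i=0$. Its pullback has a pole of order $n_\alpha+1$ along $\mathcal D_\alpha$. So $\mathcal D_\alpha$ has log discrepancy $(N+1)N_\alpha-n_\alpha$ over $\mathbb P^N$.

Put $\mu=N+1-\theta r>0$. For large $m$ and general $F_i\in\Sigma'$, $H_i\in\Sigma$, let
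$$\Delta=\frac\theta m\sum_{i=1}^mF_i+\frac\mu m\sum_{i=1}^mH_i .$$
Then $\deg\Delta=N+1$. By Bertini's theorem, $\mathcal X$ is a log resolution of $(\mathbb P^N,\Delta)$. The log discrepancy of $\mathcal D_\alpha$ for this pair is
$$(N+1)N_\alpha-n_\alpha-\theta(rN_\alpha-\lambda_\alpha)-\mu N_\alpha=e_\alpha\ge\tfrac12 .$$
The remaining coefficients are at most $\frac12$ for large $m$, so the pair is $\frac12$-lc.

The hyperplane $x_0=0$ has order $N_\alpha$ along $\mathcal D_\alpha$. Birkar's theorem now gives (3.3). ∎

*Proof of Proposition 3.1.* For $d=1$ we have $X=\mathbb P^1$ and $\theta\lambda_\alpha=e_\alpha+1\le3e_\alpha$. So any $C_1\ge3$ works.

Let $d\ge2$ and $T=2d^2C_{d-1}$. If $\theta r>T$, then Lemma 3.2 and induction give
$$\dim Y_j(A)\le\Big(1-\frac1{C_{d-1}}\Big)\theta j+\frac{d^2j}r\le\Big(1-\frac1{2C_{d-1}}\Big)\theta j .$$
Otherwise Lemma 3.3 applies. So any integer
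$$C_d\ge\max\{2C_{d-1},\,T/\tau(d,T)\}\tag{3.4}$$
works. ∎

### 3.3. Counting divisors

The next argument uses Bézout's theorem with multiplicities, as in classical zero estimates. The minors involved have unbounded degree, but they vanish to proportionally high order.

**Proposition 3.4.** *Let $(A,\theta)$ be admissible and $C=C_d$. If $e_\alpha<1$, then $n_\alpha<C$. There are at most $(2C)^{2dC}$ such $\alpha$.*

*Proof.* If $e_\alpha<1$, then $n_\alpha<\theta\lambda_\alpha\le Ce_\alpha<C$.

Fix $h\ge1$. We bound the number of $\alpha$ with $n_\alpha=h$ and $e_\alpha<1$. Consider
$$Y'=\{y:\theta\lambda(A(y))<h+1\}\ \subseteq\ Y=\{y:\theta\lambda(A(y))<h+\tfrac32\}.$$
Admissibility gives $\dim Y\le h$. By Lemma 2.2(b), it suffices to bound the number of $h$-dimensional components of $Y'$.

The set $Y$ is stable under multiplication by units of $\overline{\mathbb Q}[[t]]$, and the orbit of $y$ has dimension equal to the pole order of $y$. Hence $Y\subseteq V^h=\mathbb A^{dh}$. In this space, $Y$ is the zero set of the $J\times J$ minors of the Hankel matrix, where $J=\lceil(h+\frac32)/\theta\rceil$.

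At a point of $Y'$, the Hankel matrix has rank less than
$$\frac{h+1}\theta\le\frac{2h+2}{2h+3}\,J .$$
At a point where a matrix has rank $\rho$, its $J\times J$ minors vanish to order at least $J-\rho$. So our minors vanish to order at least $J/(2h+3)$ on $Y'$.

A general affine subspace of codimension $h$ meets $Y$ in a finite set. It meets the $h$-dimensional components of $Y'$ in pairwise disjoint nonempty sets. On this subspace, $(d-1)h$ general linear combinations of the minors have finitely many common zeros.

Each such zero in $Y'$ has multiplicity at least $(J/(2h+3))^{(d-1)h}$. By Bézout's theorem, the total multiplicity is at most $J^{(d-1)h}$. So there are at most $(2h+3)^{(d-1)h}$ components. Finally,
$$\sum_{h=1}^{C-1}(2h+3)^{(d-1)h}\le(2C+1)^{dC}\le(2C)^{2dC}.\qquad∎$$

### 3.4. An explicit constant

This subsection is used only for the Addendum. The case $\epsilon=\frac12$ of [Ji, Theorem B] gives the following.

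> Let $d\ge2$ and $k\geq1$ be integers, and let $f:X'\to\mathbb P^d$ be projective and birational. Suppose that $B'\ge0$, that $(X',B')$ is $\frac12$-lc, that $K_{X'}+B'$ is $f$-nef, and that $\deg f_*B'\le k$. Then the log discrepancy of any divisor for $(X',B')$ is at least $\tau$ times its log discrepancy for $(\mathbb P^d,0)$. Here
> $$\tau^{-1}=12\cdot24^{d-1}\,12^{3(2^{d-1}-d)}\,6^{3(2^{d-1}-1)}\,2^uk^{u+1},\qquad u=3(d-1)2^{d-2}.$$

We show that (3.3) holds with this $\tau$ and $k=T+1$. On the model $X$ of Lemma 3.3, let
$$B=\tfrac12\sum D_\alpha+\frac\theta m\sum_{i=1}^mF_i .$$
Here $m$ is large, and the $F_i$ are general members of the base-point-free system of minors of $A$. Then $(X,B)$ is $\frac12$-lc, the image of $B$ in $\mathbb P^d$ has degree $\theta r+\frac12\le k$, and
$$K_X+B\sim_{\mathbb Q}G:=\sum(e_\alpha-\tfrac12)D_\alpha\ge0 .$$

By [BCHM, Theorem 1.2], $(X,B)$ has a $\mathbb Q$-factorial minimal model $(X',B')$ over $\mathbb P^d$. It is again $\frac12$-lc. Let $G'$ be the transform of $G$. Since $K_X+B-G\sim_{\mathbb Q}0$, the sub-pairs $(X,B-G)$ and $(X',B'-G')$ have the same log discrepancies. That of $D_\alpha$ is $e_\alpha$.

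As $G'\ge0$, it follows that $e_\alpha$ is at least the log discrepancy of $D_\alpha$ for $(X',B')$. The log discrepancy of $D_\alpha$ for $(\mathbb P^d,0)$ is at least $N_\alpha$, because $\mathbb P^d$ with a hyperplane is log canonical. This proves (3.3).

We now check that $C_d=2^{4^{d^2}-1}$ satisfies (3.4). We have $C_1=8$. For $d\ge2$, the number $T=2d^2C_{d-1}$ satisfies $T\ge24$ and $\log_2T\le2\cdot4^{(d-1)^2}$. Bounding $6$, $12$ and $24$ by $T$, and $2k$ by $T^2$, gives $T/\tau\le T^{3(d+1)2^{d-1}}$. Since $3(d+1)2^d<4^{2d-1}$, we obtain
$$\log_2(T/\tau)\le3(d+1)2^d\,4^{(d-1)^2}\le4^{d^2}-1 .$$
We take $Q_d=2C_d$ in §5, so this proves the Addendum.

## 4. The Euler product

Return to $\mathfrak g$, of nilpotency class $c$. Choose a basis of $\mathfrak g$ containing a basis of $[\mathfrak g,\mathfrak g]$. Scale it so that its $\mathcal O_K$-span $\Lambda$ satisfies $[\Lambda,\Lambda]\subseteq(c+1)!\,\Lambda$. Use this basis to write $R$ and $S$. Note that $R$ is injective.

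Fix a model $X$ for $R$ and $S$, and put
$$l_\alpha=\tfrac12\lambda_\alpha(R),\qquad m_\alpha=\lambda_\alpha(S),\qquad k_\alpha=n_\alpha+1-m_\alpha,$$
$$w_\alpha(s)=l_\alpha s+m_\alpha-n_\alpha=l_\alpha s-k_\alpha+1 .$$
The $l_\alpha$ are positive integers, because $R$ is injective and alternating.

**Proposition 4.1.** *Let $\sigma_0=\max_\alpha(k_\alpha-\frac12)/l_\alpha$. Then $\sigma_0>0$. For every $\Gamma$ of type $(\mathfrak g,L)$,*
$$\zeta_\Gamma(s)=E(s)\prod_{\alpha\in\mathcal A/\mathrm{Gal}_L}\zeta_{L_\alpha}(w_\alpha(s)),$$
*where the Dirichlet series $E$ converges absolutely for $\operatorname{Re}s>\sigma_0$ and is positive for real $s>\sigma_0$.*

*Proof.* **The orbit method.** Let $\mathfrak p$ be a prime of $L$ above $p$, with completion $F$ and valuation ring $\mathfrak o$. Put $G_{\mathfrak p}=\exp(\Lambda\otimes\mathfrak o)$. Let $M$ be the derived lattice of $\Lambda\otimes\mathfrak o$, and $M^\vee\subset V(F)$ its dual. Let $U\in\mathrm{GL}_d(F)$ express a basis of $M$ in the chosen basis of $[\mathfrak g,\mathfrak g]$.

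The formula of [SV, Propositions 2.9 and 2.18], restated in [DV, Proposition 2.2], reads
$$\zeta_{G_{\mathfrak p}}(s)=\sum_{y\in V(F)/M^\vee}q^{-s\lambda(R(y))/2-\lambda(S(y)U)}.\tag{4.1}$$
It is stated there for $(p,c)\ne(2,3)$. If $c=3$, choose a lattice $\Lambda_0$ of class $4$ with $[\Lambda_0,\Lambda_0]\subseteq24\Lambda_0$. Apply the formula to $\Lambda\oplus\Lambda_0$ and to $\Lambda_0$, and divide. Both sides are multiplicative in direct sums, so (4.1) holds for all $\mathfrak p$.

For almost all $\mathfrak p$, we have $M^\vee=V(\mathfrak o)$ and may take $U=1$. Then (4.1) is the integral in (2.2) for $(A_1,A_2)=(R,S)$, with $T_1=q^{-s/2}$ and $T_2=q^{-1}$.

For arbitrary $\mathfrak p$, the difference $\lambda(S(y)U)-\lambda(S(y))$ is bounded. By Lemma 2.1(b), the series (4.1) therefore converges whenever all $\operatorname{Re}w_\alpha(s)>0$.

**Passing to $\Gamma$.** We have $\zeta_\Gamma=\prod_p\zeta_{\Gamma_p}$, where $\Gamma_p$ is the pro-$p$ completion [DV, §1.2]. By the Mal'cev correspondence, $\Gamma$ and $\exp(\Lambda\otimes\mathcal O_L)$ have isomorphic subgroups of finite index. So $\Gamma_p$ is commensurable with $\prod_{\mathfrak p\mid p}G_{\mathfrak p}$ for every $p$, and isomorphic to it for almost all $p$.

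Commensurable finitely generated nilpotent pro-$p$ groups have the same abscissa of convergence [DV, Lemma 2.1]. Hence every $\zeta_{\Gamma_p}$ converges for $\operatorname{Re}s>\sigma_0$. In particular, any finitely many Euler factors of $E$ converge absolutely there and are positive at real points.

**The remaining factors.** For almost all $\mathfrak p$, put $z_\alpha=q^{-w_\alpha(s)}$. By (2.2),
$$\zeta_{G_{\mathfrak p}}(s)=\sum_\nu c_\nu z^\nu .$$
As a series in $q^{-s}$, this has nonnegative integer coefficients. Infinitely many are nonzero, because $\lambda(R(y))$ is unbounded. So the series diverges at $s=0$, which forces $w_\alpha(0)\le0$ for some $\alpha$. Thus some $k_\alpha\ge1$, and $\sigma_0>0$.

The factor of $E$ at $\mathfrak p$ is
$$E_{\mathfrak p}=\Big(\sum_\nu c_\nu z^\nu\Big)\prod_O\big(1-z_O^{|O|}\big).$$
Here $O$ runs over the Frobenius orbits on $\mathcal A$, and $z_O=z_\alpha$ for a chosen $\alpha\in O$. By Lemma 2.1(a), this power series in the $z_\alpha$ has constant term $1$, linear coefficients $O(q^{-1/2})$, and all coefficients $O(1)$.

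Let $\sigma>\sigma_0$, so that $w=\min w_\alpha(\sigma)>\frac12$. At $s=\sigma$, the absolute values of the nonconstant terms of $E_{\mathfrak p}$ sum to $O_\sigma(q^{-1/2-w}+q^{-2w})$. This is summable over $\mathfrak p$. Each $E_{\mathfrak p}(\sigma)$ is positive, so the proposition follows. ∎

## 5. Proofs of the theorems

### Theorem 1(a)–(c)

Put $Q=2C_d$ and $a=\max_{\alpha\in\mathcal A}k_\alpha/l_\alpha$, which is positive by Proposition 4.1. Define
$$\sigma_1=(1-1/Q)a,\qquad\mathcal P=\{\alpha\in\mathcal A:k_\alpha/l_\alpha>\sigma_1\}=\{\alpha\in\mathcal A:w_\alpha(\sigma_1)<1\}.$$

For a positive rational $\sigma=u/v$, consider
$$A=R^{\oplus u}\oplus S^{\oplus2v},\qquad\theta=\frac1{2v}.$$
Up to sign, the nonzero minors of $A$ are the products of nonzero minors of its blocks. So $X$ is a model for $A$, and
$$\theta\lambda_\alpha(A)=\sigma l_\alpha+m_\alpha,\qquad e_\alpha=w_\alpha(\sigma).$$

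First take $\sigma=a$. All $w_\alpha(a)\ge1$, so the pair is admissible. Proposition 3.1 gives $al_\alpha\le C_d\,w_\alpha(a)$. Therefore
$$w_\alpha(\sigma_1)=w_\alpha(a)-al_\alpha/Q\ge\tfrac12w_\alpha(a)\ge\tfrac12\tag{5.1}$$
for all $\alpha$. This says that $\sigma_1\ge\sigma_0$.

Next take $\sigma=\sigma_1$. By (5.1), this pair is also admissible. Proposition 3.4 gives $|\mathcal P|\le Q^{dQ}$, and $k_\alpha\le n_\alpha+1\le Q/2$ for $\alpha\in\mathcal P$. These $k_\alpha$ are positive, since $\sigma_1>0$.

For $\alpha\notin\mathcal P$, the series $\zeta_{L_\alpha}(w_\alpha(s))$ converges absolutely for $\operatorname{Re}s>\sigma_1$ and is positive at real points. Absorbing these factors into $E$ in Proposition 4.1 proves (a).

A Dedekind zeta function is holomorphic apart from a simple pole at $1$. Its series converges absolutely to the right of $1$, and is positive at real points there. So (b) and (c) follow from (a).

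### Theorem 1(d)

Put
$$D=|\mathcal P|\,[L:\mathbb Q]=\sum_{\alpha\in\mathcal P/\mathrm{Gal}_L}[L_\alpha:\mathbb Q].$$
Choose $\sigma$, not a pole, with
$$\frac{2a}{3QD}<a-\sigma<\frac a{QD}.$$
Then $\sigma>\sigma_1$. Interpolating between $w_\alpha(a)\ge1$ and (5.1) gives $w_\alpha(\sigma)\ge1-\frac1{2D}$.

The convexity bound for a number field $F$ is
$$\zeta_F(w)\ll|\operatorname{Im}w|^{\frac12[F:\mathbb Q]\max(0,1-\operatorname{Re}w)+\epsilon}\qquad(\operatorname{Re}w\ge\tfrac12,\ |\operatorname{Im}w|\ge1).$$
By (a), it gives $\zeta_\Gamma(s)\ll|\operatorname{Im}s|^{1/4+\epsilon}$ for $\operatorname{Re}s\ge\sigma$ and $|\operatorname{Im}s|\ge1$.

Let $\mathcal N(x)=\sum_{n\le x}\tilde r_n(\Gamma)$. We may shift the contour to $\operatorname{Re}s=\sigma$ in
$$\int_0^x\mathcal N(u)\,du=\frac1{2\pi i}\int_{(a+1)}\zeta_\Gamma(s)\frac{x^{s+1}}{s(s+1)}\,ds .$$
The result is $\Phi(x)+O(x^{1+\sigma})$, where $\Phi$ is the sum of the residues. We have
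$$\Phi'(x)=\sum_{\rho>\sigma}\operatorname*{Res}_{s=\rho}\frac{\zeta_\Gamma(s)x^s}s=\sum_{\rho>\sigma}x^\rho P_\rho(\log x),\qquad\Phi''(x)\ll x^{a-1}(\log x)^{|\mathcal P|}.$$

Since $\mathcal N$ is nondecreasing, $\mathcal N(x)$ lies between its averages over $[x-h,x]$ and $[x,x+h]$. So for $0<h\le x/2$,
$$\mathcal N(x)=\Phi'(x)+O\big(hx^{a-1}(\log x)^{|\mathcal P|}+x^{1+\sigma}/h\big).$$
Take $h=x^{1-(a-\sigma)/2}$. As $(a-\sigma)/2>\kappa a$, the error is $O(x^{(1-\kappa)a})$. The terms from poles $\rho<\sigma$ are smaller than this error. The assertion about $P_a$ follows from (a) and (c). ∎

### Theorem 2

(a) Formula (2.2) for $F=\mathbb F_q((t))$ gives
$$\#Z_{i,j}(\mathbb F_q)=\sum_{\nu\cdot l=i,\ \nu\cdot m=j}c_\nu q^{\nu\cdot n}.$$
Each $\nu$ in this sum is nonzero, so
$$ai+j-\nu\cdot n=\sum_\alpha\nu_\alpha w_\alpha(a)\ge1 .$$
Equality holds exactly when $\nu$ is the unit vector at an element of
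$$\mathcal A_{i,j}=\{\alpha:k_\alpha=al_\alpha,\ l_\alpha=i,\ m_\alpha=j\}.$$
Hence $q^{-(ai+j-1)}\#Z_{i,j}(\mathbb F_q)$ equals the number of Frobenius-fixed elements of $\mathcal A_{i,j}$, up to $o(1)$.

By Lang–Weil, $\dim Z_{i,j}\le ai+j-1$. By Lang–Weil and Chebotarev's theorem, the geometric components of dimension $ai+j-1$ form a $\mathrm{Gal}_K$-set with the same permutation character as $\mathcal A_{i,j}$. By Burnside's lemma, the two sets have equally many $\mathrm{Gal}_L$-orbits. Some $\mathcal A_{i,j}$ is nonempty, so (a) follows from Theorem 1(c).

(b) By [CLT, Proposition 1.1], the sums of the $D_\alpha$ over $\mathrm{Gal}_L$-orbits form a basis of $\operatorname{Pic}X_L$ and generate its effective cone. We have
$$K_X+\mathcal M+s\mathcal L=\sum_\alpha(l_\alpha s-k_\alpha)D_\alpha ,$$
so (b) follows from Theorem 1(c). ∎

## 6. Examples

**Example 6.1 (the pole order depends on $L$).** Let $\mathbf H$ be the Heisenberg group scheme. Recall that $\zeta_{\mathbf H(\mathcal O_F)}(s)=\zeta_F(s-1)/\zeta_F(s)$ for every number field $F$ [SV, Theorem B].

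Regard the Heisenberg Lie ring over $\mathbb Z[i]$ as a $\mathbb Z$-Lie lattice of rank $6$, and let $\mathbf G$ be its group scheme. Then $\mathbf G(\mathbb Z)$ is commensurable with $\mathbf H(\mathbb Z[i])$, so its zeta function has a simple pole at $a=2$.

Since $\mathbb Q(i)\otimes\mathbb Q(i)\cong\mathbb Q(i)^2$, the group $\mathbf G(\mathbb Z[i])$ is commensurable with $\mathbf H(\mathbb Z[i])^2$. Its zeta function has a double pole at $2$. This contradicts the independence of $\beta$ from $L$ asserted in [DV, Theorem A]. Theorem 1(c) is the correct statement.

For the next two examples, note that an injective linear matrix $A=(A_{ij})$ on $V$ defines a Lie algebra of class $2$ with derived algebra $V^*$. Its brackets are $[\xi_i,\eta_j]=A_{ij}$, with all other brackets of generators zero. For this algebra, $\lambda(R(y))=2\lambda(A(y))$ and $S=0$.

**Example 6.2 ($Q_d$ grows at least exponentially).** Let $d=6k$ with $k\ge2$, and take coordinates $y_{ij}$ for $1\le i\le k$, $1\le j\le6$. Let $A$ be the direct sum of:

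- 18 copies of each row $(y_{i1},\dots,y_{i6})$;
- two copies of each matrix $\begin{pmatrix}y_{ij}&y_{i+1,j}\\0&y_{ij}\end{pmatrix}$ with $i<k$;
- one copy of each $(y_{1j})$ and two copies of each $(y_{kj})$.

Consider the jets whose coordinates have pole orders $u_{ij}\ge0$, not all zero. They form a stratum of dimension $|u|=\sum u_{ij}$. Put $U_i=\max_ju_{ij}$ and $\epsilon=\sum_{i,j}(U_i-u_{ij})$. The $2\times2$ block has $\lambda=\max(2u_{ij},u_{i+1,j})$. So on the stratum,
$$\lambda(A(y))=6|u|+P,\qquad P=3\epsilon+\sum_{i<k}\sum_j|2u_{ij}-u_{i+1,j}| .$$
By Theorem 2(a),
$$a=\max_u\frac{1+|u|}{6|u|+P}=\frac16+\max_u\frac{6-P}{6(6|u|+P)} .$$

Suppose $P<6$. Then $\epsilon\le1$. Also $U_{i+1}=2U_i$ for all $i<k$, since otherwise $P\ge3\epsilon+6-\epsilon$. Thus $|u|=U_1N-\epsilon$, where $N=6(2^k-1)$.

If $\epsilon=0$, then $P=0$, and the last fraction is $1/(6U_1N)$. If $\epsilon=1$, then $P\ge4$, and the fraction is less than $1/(6N)$. Therefore
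$$a=\frac{N+1}{6N},$$
in lowest terms. The numerator is $6\cdot2^{d/6}-5$, so Theorem 1 forces $Q_d\ge2^{d/6}$.

**Example 6.3 (non-real poles near $a$).** Let $d\ge2$, and let $A$ be the direct sum of $(y_1)$ and $d$ copies of the row $(y_1,\dots,y_d)$. Let $u$ and $v$ be the pole orders of $y_1$ and of $(y_2,\dots,y_d)$. Then $\lambda(A(y))=u+d\max(u,v)$.

For the corresponding class-$2$ group over $\mathbb Z$, formula (4.1) holds at every prime without rescaling [SV, Proposition 2.18]. Summing separately over $v\le u$ and $v>u$ gives
$$\zeta_\Gamma(s)=\frac{\zeta((d+1)s-d)\,\zeta(ds-d+1)}{\zeta((d+1)s-d+1)\,\zeta(ds)},\qquad a=1 .$$
Let $\rho$ be a zero of $\zeta$ on the critical line, and put $s=(\rho+d-1)/(d+1)$. Both arguments in the numerator are non-real with real part at most $0$, so the numerator does not vanish. Hence $\zeta_\Gamma$ has infinitely many poles on the line $\operatorname{Re}s=1-\frac3{2(d+1)}$. So the half-plane in Theorem 1(b) must also depend on $d$.
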